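# One exterior measurement determines the metric and the potential in the fractional Calderón problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $(-\Delta_g)^su+qu=0$ in a bounded domain of $\mathbb R^n$, $n\ge2$, with the order $s$, the metric $g$ and the potential $q$ all unknown. We give one explicit Schwartz exterior datum whose response, measured on an arbitrarily small exterior open set, determines $s$, $g$ and $q$ up to the natural gauge. For known $s$, a generic datum works. We also prove uniqueness from local exterior data on every complete Riemannian manifold, with an unknown domain and an arbitrary Fredholm perturbation in place of $q$. The results cover $(-\nabla\cdot A\nabla)^s+q$ and answer a question of Lin and Zimmermann.

## 1. Introduction

### 1.1. Setting

A *space* is a triple $(M,g,\mu)$, where $(M,g)$ is a smooth connected complete Riemannian manifold without boundary, of dimension $n\ge2$, and $\mu$ is a smooth positive density. Let $H\geq0$ be the self-adjoint operator on $L^2(M,\mu)$ with form $\int|\nabla u|_g^2\,d\mu$. The main examples are

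- $H=-\Delta_g$, for $\mu=dV_g$;
- $H=-\nabla\cdot A\nabla$ on $\mathbb R^n$, for $g=A^{-1}$ and $\mu=dx$.

We use the bilinear pairing $\langle u,v\rangle=\int uv\,d\mu$, for which every function of $H$ is symmetric. Orders $s$ always lie in $(0,\infty)\setminus\mathbb N$. For $u\in L^2$, $H^su$ is the distribution $\phi\mapsto\langle u,H^s\phi\rangle$.

Two spaces *share* $U$ if $U$ is identified with a nonempty connected open subset of each, on which the metrics and the densities agree. An *isomorphism* is then a smooth diffeomorphism $\Phi:M_1\to M_2$ with
$$\Phi^*g_2=g_1,\qquad \Phi^*\mu_2=\mu_1,\qquad \Phi|_U=\mathrm{id}.$$
Measurements in $U$ cannot distinguish isomorphic spaces.

In the fractional Calderón problem one solves
$$H^su+qu=0\ \text{ in }\Omega,\qquad u=f\ \text{ in }\Omega_e=M\setminus\overline\Omega, \tag{1}$$
and measures $H^su$ on an open subset of $\Omega_e$.

### 1.2. Previous results

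*Known principal part.* Ghosh, Salo and Uhlmann [GSU] recovered $q$ for $H=-\Delta$, and Ghosh, Lin and Xiao [GLX] did so for known variable coefficients. Ghosh, Rüland, Salo and Uhlmann [GRSU] showed that one measurement suffices for $H=-\Delta$. Lin and Liu [LL] recover the fractional orders and a continuous potential from one measurement, again for known $H$.

*No potential.* Feizmohammadi, Ghosh, Krupchyk and Uhlmann [FGKU] recovered a closed manifold from a local source-to-solution map, and Choulli and Ouhabaz [CO] treated complete manifolds. The exterior problem was solved in [FGKRSU] for metrics on $\mathbb R^n$ that are Euclidean outside a compact set, with smooth $\partial\Omega$ and known $s\in(0,1)$.

*Both unknown.* Lin and Zimmermann [LZ, (IP)] asked whether the partial exterior Dirichlet-to-Neumann map of $(-\nabla\cdot\sigma\nabla)^s+q$ determines both $\sigma$ and $q$. For $s=1$ the answer is no. They proved uniqueness when $\sigma$ is known near $\partial\Omega$ and one of the two potentials vanishes.

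On closed manifolds, Feizmohammadi, Krupchyk and Uhlmann recovered $g$ and a smooth $q$, first under geometric hypotheses [FKU1] and recently in general [FKU2]. The latter paper announces a forthcoming treatment of the corresponding Euclidean exterior problem. I have not seen that work, and it may overlap with the Euclidean potential case of Theorem 2.

All these results on an unknown principal part use infinitely many measurements.

### 1.3. New results

Let $\Omega\subset\mathbb R^n$ be bounded and open, with $\Omega=\operatorname{int}\overline\Omega$ and $\Omega_e$ connected. Let $W\subset\Omega_e$ be nonempty and open. Write $B_R=\{|x|<R\}$.

Fix a radial function $0\ne\chi\in C_c^\infty(B_1)$ and a dense sequence $(\omega_k)$ in $\mathbb S^{n-1}$. Take $N\geq1$ so large that $B_{4^N-2}$ contains $\overline\Omega$ and meets $W$. Define the Schwartz function
$$f_*(x)=\sum_{k\ge N}e^{-2^k}\chi(x-4^k\omega_k). \tag{2}$$
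Let $\mathcal S_e$ be the closure of $C_c^\infty(\Omega_e)$ in $\mathcal S(\mathbb R^n)$.

**Theorem 1 (one measurement).** *For $j=1,2$, let $(\mathbb R^n,g_j,\mu_j)$ be spaces that share $U=\Omega_e$ and whose metric and density are Euclidean outside a compact set. Let $q_j\in C(\Omega;\mathbb C)$. Suppose that $u_j\in L^2(\mathbb R^n)$ satisfy*
$$H_j^{s_j}u_j+q_ju_j=0\ \text{ in }\Omega,\qquad u_j=f\ \text{ in }\Omega_e,\qquad H_1^{s_1}u_1=H_2^{s_2}u_2\ \text{ in }W.$$

*(a) If $f=f_*$, then $s_1=s_2$ and there is an isomorphism $\Phi$ with $q_1=q_2\circ\Phi$.*

*(b) If $s_1=s_2$, the same conclusion holds for every $f$ in a dense $G_\delta$ subset of $\mathcal S_e$ that depends only on $\Omega$.*

There is no smallness, sign, nontrapping or eigenvalue assumption. To my knowledge this is the first recovery of the principal part of (1) from one measurement, even for $q=0$ and known $s$.

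Unlike in [GRSU], not every nonzero datum works. Take $\Omega=B_1$, $q=0$ and
$$A=I+\beta(|x|)\big(I-xx^T/|x|^2\big),\qquad 0\le\beta\in C_c^\infty(0,1),\quad\beta\ne0 .$$
The operators $-\nabla\cdot A\nabla$ and $-\Delta$ coincide on radial functions, so every radial datum gives the same measurement for both. The spaces are not isomorphic: an isomorphism would fix all radial geodesics and so be the identity.

The datum $f_*$ has unbounded support. I do not know whether a single compactly supported datum can suffice. With all data supported in a small open set, we can treat any geometry.

For an open set $\Omega\subset M$, let $X$ be the closure of $C_c^\infty(\Omega)$ in $\operatorname{Dom}H^{s/2}$. Call a bounded linear map $Q:X\to X'$ *admissible* if $P=H^s+Q:X\to X'$ is Fredholm. For relatively compact $\Omega$, every complex $q\in L^\infty(\Omega)$ is admissible, by Rellich compactness. In general $Q$ need not be local or symmetric.

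For open sets $W_1,W_2$ disjoint from $\Omega$, put $Jf=\langle H^sf,\cdot\rangle\in X'$ and
$$\mathcal C=\big\{\big(f,\,H^s(f+v)|_{W_2}\big):\ f\in C_c^\infty(W_1),\ v\in X,\ Pv=-Jf\big\}.$$
When $P$ is invertible, this is the graph of the partial exterior Dirichlet-to-Neumann map.

**Theorem 2 (local data, any geometry).** *Let two spaces share $U$, and let $W_1,W_2\subset U$ be nonempty and open. For $j=1,2$, let $\Omega_j\subset M_j\setminus U$ be open and let $Q_j$ be admissible for the order $s_j$. If $\mathcal C_1=\mathcal C_2$, then $s_1=s_2$ and there is an isomorphism $\Phi$ that identifies $X_1$ with $X_2$ and $Q_1$ with $Q_2$. In particular $\Phi(\overline{\Omega_1})=\overline{\Omega_2}$.*

**Corollary.** *In either theorem, suppose $H_j=-\nabla\cdot\sigma_j\nabla$ on $\mathbb R^n$ with scalar $\sigma_j$, and $U$ is the same subset of both copies of $\mathbb R^n$. Then $\Phi=\mathrm{id}$ and $\sigma_1=\sigma_2$. In particular, problem (IP) of [LZ] has a positive answer for all $n\ge2$.*

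*Proof.* We have $D\Phi^TD\Phi=(\sigma_2\circ\Phi/\sigma_1)I$ and $|\det D\Phi|=1$. So $\sigma_2\circ\Phi=\sigma_1$, and $\Phi$ is a Euclidean isometry fixing an open set. For (IP), apply Theorem 2 with $U=W_1=W_2$ a ball in the measurement set. ∎

### 1.4. Method

The guiding idea comes from Lin's recovery of translation-invariant stable kernels [L]. He splits the measurement into a direct exterior term and an interior correction. He then continues it analytically to the far field, where the correction can be discarded.

We apply this to a single solution $u=f+v$, where $v$ is the interior correction. The measurement determines $(H-\lambda^2)^{-1}u$ throughout the exterior. The potential enters only through $v$. Since $v$ has compact support, its contribution continues meromorphically across the positive $\lambda$-axis. The far field of $f_*$ contributes a gap series, which can be continued only if its leading coefficients vanish. This separates the metric from the potential.

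For Theorem 2 we replace the far field by data in a small set that barely excite the interior but have a prescribed low-frequency part.

Packing many experiments into one source is known for evolution equations [HLYZ, LW], where the time variable is used for the purpose. Our equation is stationary.

## 2. Continuing the measurement

We use three classical facts.

**(A)** $H$ is essentially self-adjoint on $C_c^\infty(M)$, and $\cos(t\sqrt H)$ has propagation speed at most one [Ch].

**(B)** Consider a second-order elliptic equation with smooth coefficients and real principal part on a connected open set. A solution that vanishes on a nonempty open subset is zero [Ar].

**(C)** Let $u\in L^2(M)$ and $0<\varepsilon<r$. Then $u=0$ on the geodesic ball $B(p,r)$ if and only if $\cos(t\sqrt H)u=0$ on $B(p,\varepsilon)$ for all $|t|<r-\varepsilon$. One direction is (A). The other is the global form of Tataru's theorem [T]; see [KKL, HLOS].

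In Sections 2 and 3, two spaces share $U$, and $O\subset U$ is nonempty and open. For $w_j\in L^2(M_j)$ write
$$w_1\sim w_2\quad\text{if}\quad F(H_1)w_1=F(H_2)w_2\ \text{ on }U\text{ for every bounded Borel }F.$$
Equivalently, for every $\phi\in C_c^\infty(U)$ the complex measure
$$\nu_\phi(I)=\langle 1_I(H_1)w_1,\phi\rangle-\langle 1_I(H_2)w_2,\phi\rangle$$
vanishes. All moments of $|\nu_\phi|$ are finite, since $\phi\in\operatorname{Dom}H_j^m$ for every $m$.

**Lemma 1.** *If $(H_1+z)^{-1}w_1=(H_2+z)^{-1}w_2$ on $O$ for all $z>0$, then $w_1\sim w_2$. On a single space, if $(H+z)^{-1}w=0$ on $O$ for all $z>0$, then $w=0$.*

*Proof.* Uniqueness for the Stieltjes transform gives $\nu_\phi=0$ for $\phi\in C_c^\infty(O)$. Hence $Z=e^{-t\sqrt{H_1}}w_1-e^{-t\sqrt{H_2}}w_2$ vanishes on $(0,\infty)\times O$. It solves the elliptic equation $(\partial_t^2-H)Z=0$ on $(0,\infty)\times U$, so it vanishes there by (B). Uniqueness for the Laplace transform gives $\nu_\phi=0$ for all $\phi\in C_c^\infty(U)$.

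For the second claim take $M_1=M_2=U$, $w_2=0$ and $F=1$. ∎

**Lemma 2.** *Let $\delta>0$.*

*(a) Let $\nu$ be a complex measure on $[0,\infty)$ such that $|\nu|$ has all moments finite. Suppose $c(r)=\int\cos(r\sqrt\tau)\,d\nu(\tau)$ vanishes on $[0,\delta]$. Then for noninteger $\alpha>0$,*
$$\int\tau^\alpha\,d\nu=-\frac2\pi\sin(\pi\alpha)\,\Gamma(1+2\alpha)\int_\delta^\infty c(r)\,r^{-1-2\alpha}\,dr. \tag{3}$$

*(b) If $a\in L^1(\delta,\infty)$ and $\big|\int_\delta^\infty a(r)r^{-2m}dr\big|^{1/m}\to0$ as $m\to\infty$, then $a=0$.*

*Proof.* (a) We have the absolutely convergent integral
$$\int_0^\infty\Big(\cos(r\sqrt\tau)-\sum_{0\le l<\alpha}\frac{(-\tau r^2)^l}{(2l)!}\Big)\frac{dr}{r^{1+2\alpha}}=-\frac{\pi\,\tau^\alpha}{2\,\Gamma(1+2\alpha)\sin\pi\alpha}.$$
This is classical for $0<\alpha<1$, and two integrations by parts pass from $\alpha$ to $\alpha+1$. Integrate against $\nu$ and use Fubini. The integer moments of $\nu$ vanish because $c$ vanishes near $0$, so (3) follows.

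(b) Push $a\,dr$ forward by $r\mapsto r^{-2}$ to a measure on $(0,\delta^{-2}]$. Near infinity its Cauchy transform equals $\sum_m z^{-m-1}\int a\,r^{-2m}dr$. This series converges for all $z\neq0$. So the Cauchy transform has no jump across $(0,\infty)$, and the measure is zero by Stieltjes inversion. ∎

For $E>0$ put $\Pi_j=1_{[0,E]}(H_j)$. With $y_j=0$, the next lemma is a version of the moment argument of [FGKU, FGKRSU, FKU2]. The extra terms $y_j$ are needed in Section 5.

**Lemma 3.** *Let $w_j\in L^2(M_j)$ and $y_j\in\operatorname{Ran}\Pi_j$. Suppose that*
$$w_1=w_2\quad\text{and}\quad H_1^sw_1-H_2^sw_2=y_1-y_2\qquad\text{on }O.$$
*Then $w_1\sim w_2$, and $y_1=y_2$ on $O$.*

*Proof.* Fix $\phi\in C_c^\infty(O)$. By (A) and uniqueness for the wave equation, for small $r$ the waves $\cos(r\sqrt{H_j})\phi$ are supported in $O$ and coincide. So $c(r)=\int\cos(r\sqrt\tau)\,d\nu_\phi$ vanishes on some $[0,\delta]$.

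Testing the second hypothesis against $H^m\phi\in C_c^\infty(O)$ gives
$$\int\tau^{s+m}d\nu_\phi=\langle H_1^my_1,\phi\rangle-\langle H_2^my_2,\phi\rangle=O(E^m). \tag{4}$$
By (3),
$$\int_\delta^\infty c(r)\,r^{-1-2s-2m}\,dr=O\big(E^m/\Gamma(1+2s+2m)\big).$$
Since $c$ is bounded, Lemma 2(b) applies and gives $c=0$. Hence $\nu_\phi=0$. Lemma 1 gives $w_1\sim w_2$, and (4) with $m=0$ gives $y_1=y_2$ on $O$. ∎

Taking $M_1=M_2=U$ and $w_2=y_1=y_2=0$ gives the familiar antilocality property:
$$w\in L^2(M),\quad w=H^sw=0\ \text{ on a nonempty open set}\quad\Longrightarrow\quad w=0. \tag{5}$$

The next lemma recovers the order. For a single operator $H$, the resolvent identity in its proof is due to Lin and Liu [LL].

**Lemma 4.** *Let $V\subset U$ be open, and let $K\subset V$ be compact with $V\setminus K$ connected. Let $f\ne0$ be smooth and supported in $K$. Suppose $u_j\in L^2(M_j)$, $u_1=u_2=f$ on $V$, and $H_1^{s_1}u_1=H_2^{s_2}u_2$ on a nonempty open set $O\subset V\setminus K$. Then $s_1=s_2$.*

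*Proof.* Suppose $\gamma=2(s_2-s_1)>0$. For $\phi\in C_c^\infty(O)$, the bounded functions $c_j(r)=\langle\cos(r\sqrt{H_j})u_j,\phi\rangle$ vanish near $0$. Test the hypothesis against $H^m\phi$ and use (3). For each $m\geq0$, the number
$$\sin(\pi s_j)\,\Gamma(1+2s_j+2m)\int_0^\infty c_j(r)\,r^{-1-2s_j-2m}\,dr$$
is then independent of $j$.

Put $I^\gamma c_1(r)=\Gamma(\gamma)^{-1}\int_0^r(r-t)^{\gamma-1}c_1(t)\,dt$. This is $O(r^\gamma)$ and vanishes near $0$. For $p>1$, the Beta integral gives
$$\Gamma(p)\int_0^\infty c_1\,r^{-p}\,dr=\Gamma(p+\gamma)\int_0^\infty (I^\gamma c_1)\,r^{-p-\gamma}\,dr .$$
Take $p=1+2s_1+2m$. Lemma 2(b) yields $\sin(\pi s_1)I^\gamma c_1=\sin(\pi s_2)c_2$. Taking Laplace transforms at $\sqrt z$, we find that for every $z>0$ the function
$$Z=\beta_1(z)(H_1+z)^{-1}u_1-\beta_2(z)(H_2+z)^{-1}u_2,\qquad \beta_j(z)=\sin(\pi s_j)z^{s_j},$$
vanishes on $O$.

On $V$ we have $(H+z)Z=(\beta_1-\beta_2)f$. By (B), $Z=0$ on $V\setminus K$. So $Z|_V\in C_c^\infty(V)$, and its zero extension to $M_1$ equals $(\beta_1-\beta_2)(H_1+z)^{-1}f$.

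The function $\beta_1-\beta_2$ has at most one positive zero. By continuity, $(H_1+z)^{-1}f=0$ on $O$ for all $z>0$. Lemma 1 gives $f=0$, a contradiction. ∎

## 3. The geometric step

The following is a form of the Belishev–Kurylev theorem [BK]; see [HLOS] for complete manifolds. We include a proof in order to cover general densities. The use of the algebra generated by distance functions follows Belishev and Demchenko [BD].

**Proposition 5.** *If $h\sim h$ for every $h\in C_c^\infty(O)$, then the two spaces are isomorphic.*

*Proof.* **A unitary map.** By Lemma 1, the functions $F(H_j)h$ with $F$ bounded and $h\in C_c^\infty(O)$ span a dense subspace of $L^2(M_j)$. By hypothesis, their Hermitian inner products do not depend on $j$. So $F(H_2)h\mapsto F(H_1)h$ extends to a unitary map $T:L^2(M_2)\to L^2(M_1)$.

It satisfies $TH_2=H_1T$, and $Th=h$ for $h\in C_c^\infty(O)$. Consequently $F(H_1)Tu=F(H_2)u$ on $O$ for all $u$ and $F$.

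**A homeomorphism.** Let $p\in O$. Small balls about $p$ are the same in both spaces. By (C), $u$ vanishes on the ball $B(p,r)$ of $M_2$ if and only if $Tu$ vanishes on the ball $B(p,r)$ of $M_1$. So $T$ intertwines multiplication by the indicators of these balls. Uniform approximation by step functions gives
$$T\,\beta(d_2(p,\cdot))\,T^{-1}=\beta(d_1(p,\cdot)),\qquad p\in O,\quad\beta\in C_c([0,\infty)). \tag{6}$$

By completeness, the functions in (6) belong to $C_0(M_j)$. They have no common zero. They also separate points. Indeed, suppose $d(p,x)=d(p,y)$ for all $p\in O$. Take $p\in O\setminus\{x\}$ and a point $p'\in O$ interior to a minimizing geodesic from $p$ to $x$. Then $d(p,y)=d(p,p')+d(p',y)$. So the segment $pp'$ followed by a minimizing geodesic to $y$ is minimizing, and hence is an unbroken geodesic. Therefore $y=x$.

By Stone–Weierstrass, conjugation by $T$ is a $*$-isomorphism $C_0(M_2)\to C_0(M_1)$. By Gelfand duality, $TaT^{-1}=a\circ\Phi$ for a homeomorphism $\Phi:M_1\to M_2$.

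**Smoothness.** It follows that $T$ and $T^{-1}$ preserve compactness of supports. The compactly supported elements of $\bigcap_m\operatorname{Dom}H_j^m$ are exactly $C_c^\infty(M_j)$. So $T$ maps $C_c^\infty(M_2)$ onto $C_c^\infty(M_1)$. For $a,\psi\in C_c^\infty(M_2)$,
$$(a\circ\Phi)\,T\psi=T(a\psi)=(\psi\circ\Phi)\,Ta .$$
Choosing $\psi$ with $T\psi(x)\ne0$ shows that $a\circ\Phi$ is smooth near any given $x$. So $\Phi$ is smooth, and by symmetry so is $\Phi^{-1}$. Choosing $\psi=1$ near $\Phi(x)$ shows that $Ta=\kappa\,(a\circ\Phi)$ for a smooth function $\kappa$ independent of $a$.

**Conclusion.** Since $Th=h$ for all $h\in C_c^\infty(O)$, we have $\Phi=\mathrm{id}$ and $\kappa=1$ on $O$. The intertwining relation reads
$$H_1\big(\kappa\,(a\circ\Phi)\big)=\kappa\,(H_2a)\circ\Phi.$$
Taking $a=1$ near any given point gives $H_1\kappa=0$. So $\kappa\equiv1$ by (B).

Comparing principal symbols gives $\Phi^*g_2=g_1$, and unitarity gives $\Phi^*\mu_2=\mu_1$. Finally, $\Phi|_U$ and the inclusion $U\to M_2$ are local isometries that agree on $O$. They agree on $U$ because $U$ is connected. ∎

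## 4. One measurement

We need three facts from scattering theory. Write $\hat\rho(\xi)=\int e^{-ix\cdot\xi}\rho\,dx$.

**(D)** If a space on $\mathbb R^n$ is Euclidean outside a compact set, then $(H-\lambda^2)^{-1}:L^2_{\rm comp}\to W^{2,2}_{\rm loc}$ continues meromorphically from the first quadrant to $\{\operatorname{Re}\lambda>0\}$ [SZ, Theorem 1.1].

**(E)** The outgoing fundamental solution $G_\lambda$ of $-\Delta-\lambda^2$ is holomorphic in $\operatorname{Re}\lambda>0$ with values in $L^1_{\rm loc}$. The Hankel asymptotics give, locally uniformly in this half-plane,
$$G_\lambda(x)=c_n\lambda^{\frac{n-3}2}|x|^{-\frac{n-1}2}e^{i\lambda|x|}\big(1+O(|x|^{-1})\big),\qquad c_n\ne0 .$$

**(F)** (Rellich's lemma.) If $\lambda>0$, $\rho\in L^2(B_R)$ and $\hat\rho(\lambda\omega)=0$ for all $\omega\in\mathbb S^{n-1}$, then $G_\lambda*\rho=0$ on $\{|x|>R\}$.

Below, a *disc* is an open disc $D\subset\{\operatorname{Re}\lambda>0\}$ with real centre, and $D^+=D\cap\{\operatorname{Im}\lambda>0\}$.

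**Definition.** A function $f\in L^2(\mathbb R^n)$ is *probing* if the following holds for every $R$, every disc $D$ and every holomorphic map $D\ni\lambda\mapsto\rho_\lambda\in L^2(B_R)$. If
$$S(\lambda)=\int f\,(G_\lambda*\rho_\lambda)\,dx$$
extends holomorphically from $D^+$ to $D$, then $\hat\rho_\lambda(\lambda\omega)=0$ for all $\lambda\in D$ and $\omega\in\mathbb S^{n-1}$.

For compactly supported $f$, the function $S$ always extends, by (E). So being probing is unaffected by adding a compactly supported $L^2$ function, or by multiplying by a nonzero constant.

**Lemma 6.** *The function $f_*$ is probing.*

*Proof.* The argument is a version of Hadamard's gap theorem with holomorphic coefficients. Let $R,D,\rho$ be given, and suppose that $S$ extends. Put $t_k=4^k$. After discarding finitely many terms of (2), we may assume $t_k>2R+2$.

Fix a real $\lambda_0\in D$. Choose $0<\varepsilon\le\frac12$ with $D_0=\{|\lambda-\lambda_0|\le2\varepsilon\}\subset D$. On $D^+$ we have
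$$S(\lambda)=\sum_k a_k\,b_k(\lambda)\,e^{it_k\lambda},\qquad a_k=e^{-\sqrt{t_k}}\,t_k^{-\frac{n-1}2}, \tag{7}$$
where
$$b_k(\lambda)=t_k^{\frac{n-1}2}e^{-it_k\lambda}\iint\chi(x)\,G_\lambda(t_k\omega_k+x-y)\,\rho_\lambda(y)\,dx\,dy .$$
Each $b_k$ is holomorphic in $D$. Since $|t\omega+x-y|=t+\omega\cdot(x-y)+O(1/t)$, (E) gives
$$b_k(\lambda)=c_n\lambda^{\frac{n-3}2}\,\hat\chi(-\lambda\omega_k)\,\hat\rho_\lambda(\lambda\omega_k)+O(1/t_k)\quad\text{uniformly on }D_0. \tag{8}$$
In particular the $b_k$ are uniformly bounded on $D_0$. As $\sum a_k<\infty$, (7) extends by continuity to the real diameter of $D_0$.

We claim that for $Y$ holomorphic near $\{|z|\le2\varepsilon\}$, $t>0$, and real $\theta$ with $|\theta|\ge t/2$,
$$\Big|\int_{-\varepsilon}^{\varepsilon}Y(z)\,e^{i\theta z-tz^2}dz\Big|\le3\varepsilon\, e^{-t\varepsilon^2/4}\sup_{|z|\le2\varepsilon}|Y| . \tag{9}$$
To see this, move the contour to the other three sides of the rectangle
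$$z=x+iy\operatorname{sgn}\theta,\qquad |x|\le\varepsilon,\quad 0\le y\le\varepsilon/2.$$
Since $y\le\frac14$, we have $|e^{i\theta z-tz^2}|\le e^{-t(x^2+y/4)}$. On those three sides $x^2+y/4\ge\varepsilon^2/4$. This proves (9).

Put $\lambda=\lambda_0+z$ in (7), multiply by $e^{-it_kz-t_kz^2}$, and integrate over $[-\varepsilon,\varepsilon]$. Estimate (9) applies to the left side with $t=t_k$ and $\theta=-t_k$. It applies to each term with index $l\ne k$ on the right, because $|t_l-t_k|\ge t_k/2$. Summing these bounds,
$$a_k\int_{-\varepsilon}^{\varepsilon}b_k(\lambda_0+z)\,e^{-t_kz^2}dz=O(e^{-t_k\varepsilon^2/4}).$$
By Cauchy's estimate for $b_k'$, the integral equals $\sqrt{\pi/t_k}\,b_k(\lambda_0)+O(1/t_k)$. Since $\log(1/a_k)=o(t_k)$, we conclude that $b_k(\lambda_0)\to0$.

Every $\omega\in\mathbb S^{n-1}$ is a limit of a subsequence of $(\omega_k)$. So (8) gives
$$\hat\chi(-\lambda_0\omega)\,\hat\rho_{\lambda_0}(\lambda_0\omega)=0$$
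for all $\omega$ and all real $\lambda_0\in D$. Since $\chi$ is radial and nonzero, $\lambda\mapsto\hat\chi(-\lambda\omega)$ is a nonzero entire function. The identity theorem finishes the proof. ∎

**Lemma 7.** *The probing functions in $\mathcal S_e$ form a dense $G_\delta$ set.*

*Proof.* They are dense, because they include $f_0+\varepsilon f_*$ for all $f_0\in C_c^\infty(\Omega_e)$ and $\varepsilon\ne0$.

Let $R,m$ be positive integers, and let $D$ be a disc with rational radius and rational centre $\lambda_0$. Let $\mathcal B(R,m,D)$ consist of those $f\in\mathcal S_e$ for which there is a holomorphic $\rho:D\to L^2(B_R)$ such that $S$ extends to $D$ and
$$\sup_D\|\rho_\lambda\|\le m,\qquad \sup_D|S|\le m,\qquad \max_\omega|\hat\rho_{\lambda_0}(\lambda_0\omega)|\ge1/m .$$
No such $f$ is probing. Conversely, every non-probing $f\in\mathcal S_e$ lies in one of these countably many sets: use the identity theorem to choose a rational $\lambda_0$, and then shrink the disc.

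It remains to show that each set is closed. Let $f_i\to f$, with corresponding $\rho^i$ and $S_i$. By Montel's theorem and a diagonal argument, along a subsequence $S_i\to S$ and $\rho^i_\lambda\rightharpoonup\rho_\lambda$ for every $\lambda\in D$. The limits are holomorphic and satisfy the two upper bounds.

The lower bound persists because $\rho\mapsto\hat\rho(\lambda_0\,\cdot)$ is compact from $L^2(B_R)$ to $C(\mathbb S^{n-1})$. For $\lambda\in D^+$, convolution with $G_\lambda$ is bounded on $L^2$, and $f_i\to f$ in $L^2$. Hence $S(\lambda)=\int f\,(G_\lambda*\rho_\lambda)\,dx$, and $f\in\mathcal B(R,m,D)$. ∎

The next proposition discards the interior correction. It uses no equation in $\Omega$.

**Proposition 8.** *Let the two spaces be as in Theorem 1. Suppose $u_1\sim u_2$, and both functions equal the same probing function $f$ outside a compact set. Then $h\sim h$ for every $h\in C_c^\infty(\Omega_e)$.*

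*Proof.* Choose $R$ such that $\overline\Omega\subset B_{R-2}$ and, outside $B_{R-2}$, both spaces are Euclidean, $h=0$ and $u_1=u_2=f$. Let $\eta$ be smooth, with $\eta=0$ near $\overline{B_{R-2}}$ and $\eta=1$ outside $B_{R-1}$.

Put $w_j(\lambda)=(H_j-\lambda^2)^{-1}h$. By (D), there is a disc $D$ on which both $w_j$ continue holomorphically with values in $W^{2,2}_{\rm loc}$. Then
$$\rho_\lambda=-[\Delta,\eta]\big(w_1(\lambda)-w_2(\lambda)\big)$$
is holomorphic on $D$ with values in $L^2(B_R)$. For $\lambda\in D^+$, the function $w=\eta(w_1-w_2)$ is in $L^2$ and solves $(-\Delta-\lambda^2)w=\rho_\lambda$. So $w=G_\lambda*\rho_\lambda$.

Since $u_1\sim u_2$ and the resolvents are symmetric,
$$\int u_1w_1\,d\mu_1=\int u_2w_2\,d\mu_2\qquad\text{on }D^+.$$
Splitting both sides with $\eta$ gives
$$\int f\,(G_\lambda*\rho_\lambda)\,dx=\int(1-\eta)u_2w_2\,d\mu_2-\int(1-\eta)u_1w_1\,d\mu_1 .$$
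The right side is holomorphic on $D$, because $1-\eta$ has compact support. Since $f$ is probing, $\hat\rho_\lambda(\lambda\omega)=0$ for all $\lambda\in D$ and all $\omega$.

By (F), $G_\lambda*\rho_\lambda$ vanishes on $\{|x|>R\}$ for real $\lambda\in D$. By holomorphy it does so for all $\lambda\in D$. Thus $w_1(\lambda)=w_2(\lambda)$ on $\{|x|>R\}$ for $\lambda\in D^+$, and hence whenever $\operatorname{Im}\lambda>0$. Take $\lambda=i\sqrt z$ and apply Lemma 1. ∎

**Proof of Theorem 1.** In case (a), apply Lemma 4 with the Euclidean balls $K_k=\{|x-4^k\omega_k|\le1\}$ and
$$V=\Omega_e\setminus\bigcup_{k>N}K_k,\qquad K=K_N,\qquad O=W\cap B_{4^N-2}.$$
The set $V\setminus K$ is connected, since it is obtained from $\Omega_e$ by removing a locally finite family of disjoint closed balls and $n\geq2$. So $s_1=s_2$.

In both cases we now have a common order $s$. The datum $f$ is probing: in (a) by Lemma 6, and in (b) by taking the set from Lemma 7.

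Lemma 3 with $O=W$ and $y_j=0$ gives $u_1\sim u_2$. Propositions 8 and 5 give an isomorphism $\Phi$. It fixes $\overline{\Omega_e}=\mathbb R^n\setminus\Omega$ pointwise, so $\Phi(\Omega)=\Omega$.

The function $u_1-u_2\circ\Phi$ and its image under $H_1^s$ vanish on $W$. By (5), $u_1=u_2\circ\Phi$. Subtracting the equations gives
$$(q_1-q_2\circ\Phi)\,u_1=0\quad\text{in }\Omega.$$
On the open set where $q_1\ne q_2\circ\Phi$, we therefore have $u_1=0$ and $H_1^su_1=-q_1u_1=0$. If that set were nonempty, (5) would give $u_1=0$, contradicting $f\ne0$. ∎

## 5. Local data on complete manifolds

**Lemma 9.** *Let two spaces share $U$, and let $O\subset U$ be nonempty and open. For every $h\in C_c^\infty(O)$ and $E>0$ there are $\phi_k\in C_c^\infty(O)$ such that, for both $j=1$ and $j=2$,*
$$\|H_j^s\phi_k\|_{L^2(M_j\setminus O)}\to0,\qquad \|\Pi_j(\phi_k-h)\|_{L^2(M_j)}\to0. \tag{10}$$

*Proof.* In
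$$L^2(M_1\setminus O)\oplus L^2(M_2\setminus O)\oplus\operatorname{Ran}\Pi_1\oplus\operatorname{Ran}\Pi_2,$$
consider the subspace of vectors $(H_1^s\phi,H_2^s\phi,\Pi_1\phi,\Pi_2\phi)$ with $\phi\in C_c^\infty(O)$.

Suppose $(w_1,-w_2,-y_1,y_2)$ annihilates this subspace. Extend $w_j$ by zero to $O$. Then $H_1^sw_1-H_2^sw_2=y_1-y_2$ on $O$, so Lemma 3 gives $y_1=y_2$ on $O$. The functional therefore also annihilates $(0,0,\Pi_1h,\Pi_2h)$. By Hahn–Banach, this vector lies in the closure of the subspace. ∎

**Proof of Theorem 2.** Elements of $X_j$ vanish on $U$. We use this throughout.

**The order.** Choose a small closed coordinate ball $K\subset W_1$ that does not contain $W_2$. Then $U\setminus K$ is connected. Since $P_1$ has finite-dimensional cokernel, some smooth $f\neq0$ supported in $K$ has $J_1f\in\operatorname{Ran}P_1$.

As $\mathcal C_1=\mathcal C_2$, there are solutions $u_1,u_2$ with datum $f$ and equal measurements. Lemma 4 with $V=U$ and $O=W_2\setminus K$ gives $s_1=s_2=:s$.

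**The space.** Now choose disjoint nonempty open sets $O\subset W_1$ and $W\subset W_2$. Fix $h\in C_c^\infty(O)$ and $E>0$, and take $\phi_k$ from Lemma 9. Then $J_j\phi_k\to0$ in $X_j'$.

We first make these data solvable. Let $\pi$ be the quotient map onto $\operatorname{coker}P_1$. Let $L$ be a linear right inverse of $\pi J_1|_{C_c^\infty(O)}$, defined on its finite-dimensional range. Then $L\pi J_1\phi_k\to0$ in a fixed finite-dimensional subspace of $C_c^\infty(O)$. Replacing $\phi_k$ by $\phi_k-L\pi J_1\phi_k$ preserves (10) and ensures $J_1\phi_k\in\operatorname{Ran}P_1$.

Since $P_1$ has closed range, there are $v_{1,k}\to0$ in $X_1$ with $P_1v_{1,k}=-J_1\phi_k$. Since $\mathcal C_1=\mathcal C_2$, there are $v_{2,k}\in X_2$ with $P_2v_{2,k}=-J_2\phi_k$ and
$$H_1^s(\phi_k+v_{1,k})=H_2^s(\phi_k+v_{2,k})\quad\text{on }W. \tag{11}$$

We claim that $v_{2,k}\to0$. Since $P_2$ has closed range, $v_{2,k}=z_k+o(1)$ in $X_2$ with $z_k\in\ker P_2$. By (10) and (11), $H_2^sz_k\to0$ in $\mathcal D'(W)$. By (5), the map $z\mapsto H_2^sz|_W$ is injective on the finite-dimensional space $\ker P_2$. So $z_k\to0$, which proves the claim.

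Both functions $\phi_k+v_{j,k}$ vanish on $W$. Lemma 3 and (11) give $\phi_k+v_{1,k}\sim\phi_k+v_{2,k}$. If $F$ is bounded and supported in $[0,E]$, then
$$F(H_j)(\phi_k+v_{j,k})\to F(H_j)h\quad\text{in }L^2(M_j).$$
So $F(H_1)h=F(H_2)h$ on $U$ for such $F$. Letting $E\to\infty$ gives $h\sim h$. Proposition 5 provides an isomorphism, and we use it to identify the two spaces.

**The domain and the perturbation.** By (5), two solutions with the same datum and the same measurement now coincide. Hence the sets
$$\mathcal R_j=P_j^{-1}\big(J_jC_c^\infty(W_1)\big)\subset X_j$$
are equal.

We show that $\mathcal R_j$ is dense in $X_j$, following the Runge argument of [GSU]. If $w\in X_j$ annihilates $J_jC_c^\infty(W_1)$, then $w=H^sw=0$ on $W_1$, so $w=0$. Thus $J_jC_c^\infty(W_1)$ is dense in $X_j'$.

A dense subspace meets a closed subspace of finite codimension in a dense subspace of the latter. Also, $P_j:X_j\to\operatorname{Ran}P_j$ is open. So $\mathcal R_j$ is dense in $X_j$.

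It follows that $X_1=X_2$, and hence $J_1=J_2$. For $v$ in the common dense set, with datum $f$, we have $P_1v=-J_1f=P_2v$. Therefore $Q_1=Q_2$. Finally, $\overline{\Omega_j}$ is the closure of the union of the supports of the elements of $X_j$, so $\overline{\Omega_1}=\overline{\Omega_2}$. ∎
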